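\documentclass[12pt]{amsart}
\usepackage{amssymb, amstext, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\fD}{{\mathfrak{D}}}
\newcommand{\eps}{\varepsilon}
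\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Isometric representations and the $\ca$-envelope]{Isometric representations of tensor algebras and the $\ca$-envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every completely isometric representation of the tensor algebra of a directed graph $G$ generates a $\ca$-algebra that maps canonically onto $\ca(G)$. We prove that this holds for all $n$-isometric representations if and only if no sink receives more than $n$ pairwise orthogonal paths from a single vertex. In particular, when $G$ has no sinks it holds for every isometric representation, completely contractive or not. The same conclusion is reached for higher rank graphs with no sinks, for cancellative monoids, and for full product systems with type~I coefficients. For an arbitrary product system over a cancellative monoid, the norms of columns suffice.
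\end{abstract}

\maketitle

\section{Introduction}

The tensor algebra $\T_+(G)$ of a countable directed graph $G$ is generated by the creation operators on its path space. Following work of Muhly and Solel \cite{MS} and of Fowler, Muhly and Raeburn \cite{FMR}, Katsoulis and Kribs showed that its $\ca$-envelope is the Cuntz-Krieger algebra $\ca(G)$ \cite[Theorem 2.5]{KK1}, and they proved the analogue for row-finite $k$-graphs with no sources \cite[Theorem 3.6]{KK1}. Their theorem says that if $\rho$ is a \textit{completely isometric} homomorphism of $\T_+(G)$ into a $\ca$-algebra, then there is a $*$-epimorphism
\begin{equation}\label{epi}
\ca\big(\rho(\T_+(G))\big)\longrightarrow \ca(G)
\end{equation}
taking generators to generators. It has since been extended to $\ca$-correspondences \cite{KK2}, to finitely aligned higher rank graphs \cite{DK}, to product systems over submonoids of groups by Sehnem \cite[Theorem 5.1]{Seh2}, and to subcategories of groupoids and cancellative right LCM monoids by Brix, Bruce and Dor-On \cite{BBD}.

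These extensions enlarge the class of algebras but keep the hypothesis on $\rho$, which involves matrices of every size. For the disc algebra the norm alone is enough, because its isometric representations are completely isometric. That explanation already fails for a vertex with two loops (Remark~\ref{notcc}). The closest general result we know is due to Pitts \cite[Theorem 1.4]{Pit}: if an operator algebra contains a $\ca$-algebra that norms it, in the sense of \cite{PSS}, then its isometric representations have completely contractive inverses. This conclusion is weaker than the existence of (\ref{epi}), and the hypothesis excludes the noncommutative disc algebras, whose diagonal is $\bbC$.

Our first aim is to find the exact number of matrix levels on which the theorem of Katsoulis and Kribs depends. The answer is a combinatorial invariant $\nu(G)$, which counts orthogonal paths into sinks. Theorem~\ref{graph} shows that (\ref{epi}) exists for every $n$-isometric $\rho$ if and only if $\nu(G)\leq n$. So if $G$ has no sinks, then $\ca(G)$ is co-universal for all isometric representations of the \textit{Banach} algebra $\T_+(G)$.

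Our second aim is to strengthen Sehnem's theorem in the same way. For any product system over any cancellative monoid, we show that it is enough for $\rho$ to be isometric on columns (Theorem~\ref{columns}). We then show that it is enough for $\rho$ to be isometric, provided that the system is full and has type~I coefficients, or that every fibre contains an isometry (Theorem~\ref{main}). This covers all cancellative monoids and all higher rank graphs with no sinks. Without the type~I assumption, there is a full system for which no finite matrix level suffices (Example~\ref{twoone}).

Dilation theory is not available for representations that are merely contractive. Instead we use the norms of suitable elements to produce wandering vectors, and so find the Fock representation inside $\rho$. The passage from there to the envelope adapts two known devices: translating vectors along long paths, as in \cite[Lemma 2.3]{KK1}, and the submodules of the Fock space that define Sehnem's strong covariance \cite{Seh1}.

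\section{Isometric representations of $\T_+(G)$}

Let $G$ be a countable directed graph. We use the conventions of \cite{KK1}. Vertices are paths of length $0$, a path $c$ starts at $s(c)$ and ends at $r(c)$, and $cd$ is defined when $s(c)=r(d)$. A \textit{source} is a vertex at which no edge ends, and a \textit{sink} is one at which no edge starts. The Hilbert space $\H_G$ has an orthonormal basis $\{\xi_w\}$ indexed by the paths, and $L_c\xi_w=\xi_{cw}$ if $cw$ is defined, while $L_c\xi_w=0$ otherwise. We write $P_v=L_v$ for a vertex $v$. Then $\T_+(G)$ is the closed span of the $L_c$, and $\T(G)$ is the $\ca$-algebra they generate. Paths $c,d$ are \textit{orthogonal} if $L_c^*L_d=0$, that is, if there is no path $y$ with $c=dy$ or $d=cy$.

\begin{defn}
Let $\nu(G)$ be the supremum of the cardinalities of the families of pairwise orthogonal paths that start at a common vertex and end at a common sink. If $G$ has no sinks, put $\nu(G)=0$.
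\end{defn}

Throughout, $\rho$ is a homomorphism, not necessarily unital, into a unital $\ca$-algebra $\fD$, and $\ca(\rho)$ is the $\ca$-algebra generated by its range. States are states of $\fD$ unless we say otherwise, so they form a compact set. We apply $\rho$ to matrices entrywise, and call it \textit{$n$-isometric} if it is isometric on $n\times n$ matrices. A contractive homomorphism takes projections to projections and is a $*$-homomorphism on every $\ca$-subalgebra of its domain \cite[A.5.8]{BL}.

\begin{defn}
A homomorphism $\rho$ of an operator algebra $\A$ is \textit{dominating} if there is a $*$-epimorphism $\ca(\rho)\to\cenv(\A)$ that takes $\rho(a)$ to $a$ for all $a\in\A$.
\end{defn}

Completely isometric homomorphisms are dominating, by the defining property of the $\ca$-envelope (\cite{Ham}, \cite[4.3.5]{BL}). A dominating homomorphism has a completely contractive inverse. We begin by recovering some adjoints from contractivity alone.

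\begin{lem}\label{polar}
Let $\A\subseteq\B(\K)$ be a closed algebra containing a $\ca$-algebra $B$. Let $t$ be a contractive representation of $\A$ on $\H\supseteq\K$ with $t(a)k=ak$ for all $a\in\A$, $k\in\K$. If $a,b\in\A$ and $a^*a,\,a^*b,\,b^*b\in B$, then
\[
t(a)^*t(b)k=a^*bk\qquad\text{for all }k\in\K .
\]
\end{lem}

\Prf Let $c=a+\theta b$ with $\theta\in\bbC$, so that $c^*c\in B$. For $\eps>0$ the element $c(c^*c+\eps)^{-1/2}$ is a contraction in $\A$. Hence $t(c^*c)-t(c)^*t(c)\geq0$. The quadratic form of this operator vanishes on $\K$, so the operator annihilates $\K$. Now polarize in $\theta$. \bx

For a homomorphism $\rho$ of $\T_+(G)$ put $T_c=\rho(L_c)$. A state $\omega$ is \textit{wandering at $v$} if $\omega(T_c^*T_d)=\delta_{c,d}$ for all paths $c,d$ starting at $v$.

\begin{lem}\label{wander}
A contractive homomorphism $\rho$ of $\T_+(G)$ that has a wandering state at every vertex is dominating.
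\end{lem}

\Prf Let $t$ be $\rho$ followed by the direct sum of the GNS representations of these states. Applying the $t(L_w)$ to the cyclic vectors gives an invariant copy of $\H_G$ on which $t(a)=a$. Let $\alpha$ be an edge. We claim that $t(L_\alpha)^*\xi_w=L_\alpha^*\xi_w$ if $w$ has positive length or is a source. If $w=\beta w'$ with $\beta$ an edge, apply Lemma~\ref{polar} to $L_\alpha$, $L_\beta$ and $\xi_{w'}$. If $w$ is a source, then $t(P_{r(\alpha)})\xi_w=0$ and both sides vanish.

Fix a vertex $v$. For each $N$ choose a path $w_N$ ending at $v$ that either has length $N$ or starts at a source. By the claim, a word of length at most $N$ in the operators $t(P_u)$, $t(L_\alpha)$, $t(L_\alpha)^*$ acts on $\xi_{w_N}$ exactly as the corresponding word in $P_u$, $L_\alpha$, $L_\alpha^*$ does. Take limits of the vector states of the $\xi_{w_N}$ along a free ultrafilter. We obtain a state of $\ca(t)$ and a state $\psi_v$ of $\T(G)$ that agree on corresponding words. By uniqueness of the GNS construction there is a $*$-homomorphism of $\ca(\rho)$ taking $\rho(a)$ to $\pi_{\psi_v}(a)$.

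Since $cw_N=dw_N$ only if $c=d$, we have $\psi_v(L_c^*L_d)=\delta_{c,d}$ for paths starting at $v$. So the $*$-representation $\bigoplus_v\pi_{\psi_v}$ contains a copy of $\H_G$ that is invariant for $\T_+(G)$. It is therefore completely isometric on $\T_+(G)$, hence dominating, and so is $\rho$. \bx

The next two lemmas are our tools for constructing wandering states. In both, $\A$ is a subalgebra of a $\ca$-algebra, not necessarily closed. The first replaces a column by a single element.

\begin{lem}\label{eigen}
Let $\rho$ be a contractive homomorphism of $\A$. Suppose that $S,b\in\A$, that $\|S\|\leq1$, and that
\[
(S^ib)^*(S^jb)=\delta_{i,j}\,e\qquad(i,j\geq0)
\]
for a projection $e$. Let $a_1,\dots,a_m\in\A$ satisfy $ea_i=a_i$, and let $\eps>0$. Then there is $h\in\sum_i\A a_i$ with
\[
\|h\|^2\geq\Big\|\sum_i a_i^*a_i\Big\|-\eps
\quad\text{and}\quad
\rho(h)^*\rho(h)\leq(1+\eps)\sum_i\rho(a_i)^*\rho(a_i).
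\]
\end{lem}

\Prf Suppose that $T,x,y$ are contractions, that $\theta,\theta'\in\bbT$, and that $\|Tx-\theta x\|\leq\delta$ and $\|Ty-\theta'y\|\leq\delta$. Then
\[
(T^*x-\bar\theta x)^*(T^*x-\bar\theta x)\leq2\re\,x^*(x-\bar\theta Tx)\leq2\delta .
\]
Estimating $x^*Ty$ in two ways gives
\begin{equation}\label{orth}
|\theta-\theta'|\,\|x^*y\|\leq\delta+\sqrt{2\delta}.
\end{equation}
Fix distinct $\theta_1,\dots,\theta_m\in\bbT$ and put $b_i=N^{-1/2}\sum_{j=0}^{N-1}\theta_i^{-j}S^jb$. Then $b_i^*b_i=e$ and $\|Sb_i-\theta_ib_i\|\leq2N^{-1/2}$. Apply (\ref{orth}) with $T=S$ and with $T=\rho(S)$. For $i\neq j$, both $b_i^*b_j$ and $\rho(b_i)^*\rho(b_j)$ tend to $0$ as $N\to\infty$. So for large $N$ the row $(\rho(b_1),\dots,\rho(b_m))$ has norm at most $\sqrt{1+\eps}$, and $h=\sum_ib_ia_i$ has both properties. \bx

Fix a nonzero projection $e\in\A$ and a contractive homomorphism $\rho$. Let $x\in\A$ satisfy $x^*x=e$. A state $\omega$ \textit{preserves} $x$ if $\omega(\rho(x)^*\rho(x))=1$. If $\omega$ preserves two such elements $x,y$, then
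\begin{equation}\label{perp}
x^*y=0\quad\Longrightarrow\quad\omega(\rho(x)^*\rho(y))=0,
\end{equation}
because $\|\rho(x+\theta y)\|^2\leq2$ for all $\theta\in\bbT$. We say that $x$ \textit{escapes} if there is a projection $f\in\A$ with $fx=x$ and $fe=0$ that has the following property: for every finite set $F\subseteq\A e$, there is $S\in\A$ with $S^*S=f$ and $a^*S=0$ for all $a\in F$.

\begin{lem}\label{escape}
Suppose that $\rho$ is isometric on $M_{n,1}(\A)$. For every nonzero column $a\in M_{n,1}(\A e)$ there is a state $\omega$ that preserves all escaping elements and satisfies $\omega(\rho(a)^*\rho(a))=\|a\|^2$.
\end{lem}

\Prf By compactness it suffices to preserve a finite set $\Phi$ of escaping elements. We use induction on $\Phi$, for all columns at once. The case $\Phi=\emptyset$ is the hypothesis.

Assume the result for $\Phi$, let $x$ escape, and let $\|a\|=1$. Choose $f$ for $x$, and choose $S$ for the set of entries of $a$. Regard $S$ as a column whose other entries are zero, and put $W=a+S$. Then $W^*W=a^*a+f\leq e+f$, so $W$ is a contraction. For $R>0$ let
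\[
h=W(Re+x)=Ra+Sx .
\]
We have $h^*h=R^2a^*a+e$, so $\|h\|^2=R^2+1$. The induction hypothesis gives a state $\omega_R$ that preserves $\Phi$ and satisfies $\omega_R(\rho(h)^*\rho(h))=R^2+1$. Since $\rho(W)$ is a contraction and $ex=0$,
\[
\rho(h)^*\rho(h)\leq R^2\rho(e)+\rho(x)^*\rho(x).
\]
Hence $\omega_R$ preserves $x$. By the triangle inequality,
\[
\omega_R(\rho(a)^*\rho(a))^{1/2}\geq\frac{\sqrt{R^2+1}-1}{R}.
\]
Any cluster point of $\omega_R$ as $R\to\infty$ completes the induction. \bx

We can now prove the main result of this section. Recall that $\cenv(\T_+(G))=\ca(G)$ \cite[Theorem 2.5]{KK1}.

\begin{thm}\label{graph}
Let $G$ be a countable directed graph and let $n$ be a positive integer. The following are equivalent.
\begin{itemize}
\item[(i)] $\nu(G)\leq n$.
\item[(ii)] Every homomorphism of $\T_+(G)$ that is isometric on $n\times1$ columns is dominating.
\item[(iii)] Every $n$-isometric homomorphism of $\T_+(G)$ is dominating.
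\item[(iv)] Every completely contractive $n$-isometric homomorphism of $\T_+(G)$ is completely isometric.
\end{itemize}
\end{thm}

\Prf The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

(iv)$\Rightarrow$(i). Suppose that $c_0,\dots,c_n$ are pairwise orthogonal paths from a vertex $v$ to a sink $u$. For a subspace $\E\subseteq P_u\H_G$ of dimension at most $n$, let $\H_\E=P_u^\perp\H_G\oplus\E$. As $u$ is a sink, the orthogonal complement of $\H_\E$ is invariant for $\T_+(G)$. So compression to $\H_\E$ is a completely contractive homomorphism $\rho_\E$, and $\rho_\E(a)^*=a^*|_{\H_\E}$. Any $n$ vectors lie in some $\H_\E$, so $\rho=\bigoplus_\E\rho_\E$ is $n$-isometric.

For a unit vector $\xi$, the vectors $L_{c_i}\xi$ are orthogonal and have norm at most one. Bessel's inequality, applied to each member of an orthonormal basis of $\E$, gives $\sum_i\|P_\E L_{c_i}\xi\|^2\leq n$. Thus the column $(\rho(L_{c_i}))_i$ has norm at most $\sqrt n$, whereas $(L_{c_i})_i$ has norm $\sqrt{n+1}$.

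(i)$\Rightarrow$(ii). Fix a vertex $v$. By Lemma~\ref{wander} it suffices to find a wandering state at $v$. Let $\P$ be the set of paths starting at $v$, and apply the terminology above to $\A=\spn\{L_c\}$ and $e=P_v$, writing $c$ for $L_c$. A state that preserves $yc$ also preserves $c$. We first note:
\begin{quote}
($\ast$) Every $c\in\P$ either escapes, or has an extension $yc$ that ends at $v$ or at a sink.
\end{quote}
Indeed, if there is no such extension, then arbitrarily long paths $y$ start at $r(c)$. If $d\in\P$ is shorter than $y$, then $L_d^*L_y=0$, for otherwise $y=dy'$ and $y'c$ ends at $v$. So $c$ escapes, with $f=P_{r(c)}$ and $S=L_y$.

The paths from $v$ to $v$ form a free monoid. Its generators are the \textit{first return loops}, the paths of positive length from $v$ to $v$ that do not visit $v$ in between. Distinct first return loops are orthogonal.

\textit{Case 1: there is at most one first return loop.} Denote it by $z$ if it exists. Call $c\in\P$ \textit{reduced} if it does not have the form $c'z$. Every path in $\P$ is uniquely $cz^j$ with $c$ reduced and $j\geq0$. Distinct reduced paths are orthogonal, since $c=dy$ forces $y$ to be a power of $z$. By (i), at most $n$ reduced paths end at any one sink.

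Fix $\theta\in\bbT$ and put $g=(P_v+\bar\theta L_z)/2$. If there is no $z$, put $g=P_v$ and ignore the references to $z$ below. As $L_z$ is a proper isometry on $P_v\H_G$, we have $\|g\|=1$. Let $U$ be a finite set of sinks other than $v$, and let $C$ consist of $v$ and the reduced paths that end in $U$. Distribute the $L_c$, $c\in C$, as summands among the entries of an $n\times1$ column $b$, in such a way that paths in the same entry end at different vertices. Then
\[
b^*b=|C|\,P_v\quad\text{and}\quad\rho(b)^*\rho(b)=\sum_{c\in C}T_c^*T_c .
\]
Apply Lemma~\ref{escape} to $a=bg$. In the GNS representation of the resulting state, the cyclic vector $\xi$ satisfies $\sum_{c\in C}\|T_c\rho(g)\xi\|^2=|C|$. Hence $\|\rho(g)\xi\|=1$, which forces $T_v\xi=\xi$, $T_z\xi=\theta\xi$ and $\rho(g)\xi=\xi$. It follows that $\|T_c\xi\|=1$ for all $c\in C$.

Let $U$ increase. By compactness and ($\ast$), there is a state $\omega_\theta$ that preserves every path in $\P$ and has $\omega_\theta(T_z)=\theta$. By (\ref{perp}),
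\[
\omega_\theta(T_{cz^j}^*T_{dz^l})=\delta_{c,d}\,\theta^{\,l-j}
\]
for reduced $c,d$. Average over the $N$-th roots of unity. Any cluster point of these averages as $N\to\infty$ is wandering at $v$.

\textit{Case 2: there are two first return loops $z\neq z'$.} No $c\in\P$ ends at a sink, since the paths $cz^jz'$, $j\geq0$, would be pairwise orthogonal, contrary to (i). Let $w_1,\dots,w_m$ be paths from $v$ to $v$. Apply Lemma~\ref{eigen} with $S=L_z$, $b=L_{z'}$ and $a_i=L_{w_i}$, and then apply Lemma~\ref{escape} to the resulting element $h$. We obtain a state $\omega$ that preserves the escaping paths and satisfies
\[
\sum_i\omega(T_{w_i}^*T_{w_i})\geq\frac{m-\eps}{1+\eps}.
\]
By compactness and ($\ast$), some state $\omega$ preserves every path in $\P$.

Let $F\subseteq\P$ be finite, let $N$ exceed the lengths of its members, and put $x=z^Nz'$. The paths $cx$, $c\in F$, are pairwise orthogonal. For if $cx=dxy$ with $c\neq d$ in $F$, then $c=dw$ and $wx=xy$, where $w$ is a nonempty word of fewer than $N$ first return loops. But the $(N+1)$-th letter from the left is $z$ in $wx$ and $z'$ in $xy$. By (\ref{perp}), the state $\omega(T_x^*\,\cdot\,T_x)$ takes the value $\delta_{c,d}$ at $T_c^*T_d$ for $c,d\in F$. Compactness now gives a wandering state at $v$. \bx

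\begin{cor}
If $G$ has no sinks, then for every isometric homomorphism $\rho$ of $\T_+(G)$ there is a $*$-epimorphism $\ca(\rho)\to\ca(G)$ that takes generators to generators.
\end{cor}

\begin{rem}\label{notcc}
Such a $\rho$ need not be completely isometric. Let $G$ have one vertex $v$ and two loops $\alpha,\beta$. Compression to $\spn\{\xi_v,\xi_\alpha,\xi_\beta\}$ is a homomorphism onto a commutative algebra of matrices, so its transpose $\sigma$ is a contractive homomorphism. The row $(\sigma(L_\alpha),\sigma(L_\beta))$ has norm $\sqrt2$. Hence $\mathrm{id}\oplus\sigma$ is isometric but not completely contractive.
\end{rem}

\section{Product systems}

In this section $P$ is a cancellative monoid with identity $1$. We do not assume that it embeds in a group.

\begin{defn}
(Fowler \cite{Fow}) A \textit{product system} $X$ over $P$, with coefficients in a $\ca$-algebra $B$, is a family $(X_p)_{p\in P}$ of $\ca$-correspondences over $B$ with nondegenerate left actions. It has $X_1=B$, and an associative multiplication that extends the module actions and induces isomorphisms $X_p\otimes_BX_q\cong X_{pq}$. It is \textit{full} if $\langle X_p,X_p\rangle$ spans a dense subspace of $B$ for every $p$.
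\end{defn}

We identify $x\in X_p$ with the operator of left multiplication by $x$ on the Fock module $\bigoplus_pX_p$. These operators generate a $\ca$-algebra $\T(X)$, and their closed span is the \textit{tensor algebra} $\T_+(X)$. We have $x^*y=\langle x,y\rangle$ for $x,y\in X_p$, and
\begin{equation}\label{rel}
X_p^*X_{pq}\subseteq X_q,\qquad X_p^*X_q=0\ \text{ if }\ pP\cap qP=\emptyset .
\end{equation}

Let $\varphi$ be a state of $B$ with GNS space $\H_\varphi$. Then $\T(X)$ acts on $\F_\varphi=\bigoplus_pX_p\otimes_B\H_\varphi$, and the GNS vector $\Omega\in\H_\varphi\subseteq\F_\varphi$ is cyclic for $\T_+(X)$. Call a family of states \textit{separating} if $B$ acts faithfully on $\bigoplus\H_\varphi$. In that case $\T(X)$ acts faithfully on $\bigoplus\F_\varphi$. Given a homomorphism $\rho$ of $\T_+(X)$, a state $\omega$ is \textit{wandering over $\varphi$} if
\[
\omega(\rho(x)^*\rho(y))=\delta_{p,q}\,\varphi(x^*y)\qquad(x\in X_p,\ y\in X_q),
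\]
where the right side is $0$ for $p\neq q$. The GNS space of such a state contains an invariant copy of $\F_\varphi$.

\begin{lem}\label{wander2}
Let $\rho$ be a contractive homomorphism of $\T_+(X)$ that has a wandering state over each member of a separating family. Then $\rho$ is dominating.
\end{lem}

\Prf Let $t$ be $\rho$ followed by the direct sum of the GNS representations of these states. It acts on a space $\H$ containing $\K=\bigoplus\F_\varphi$, and $t(a)=a$ on $\K$. Put $\K_0=\bigoplus\H_\varphi$. Following the construction in \cite{Seh1}, say that $x\in X_r$ \textit{decides} a right ideal $D\subseteq P$ if either $r\in D$, or $xX_s=0$ whenever $rs\in D$.

Consider a word $w=z_N\cdots z_1$ with $z_i\in X_{p_i}$ or $z_i\in X_{p_i}^*$, and let $w(t)$ be the corresponding word in the operators $t(y)$ and $t(y)^*$. To the letter $z_i$ attach the partial map $r\mapsto p_ir$ of $P$ in the first case, and its inverse in the second. Let $\sigma_i$ be the composition of the first $i$ of these maps. Its domain $D_i$ is a right ideal, and $\sigma_i(rs)=\sigma_i(r)s$ for $r\in D_i$. We claim that
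\begin{equation}\label{words}
w(t)\,xh=w\,xh\qquad\text{if $h\in\K_0$ and $x\in X_r$ decides $D_1,\dots,D_N$.}
\end{equation}

Put $x_i=z_i\cdots z_1x$. As long as $r\in D_i$, we have $x_i\in X_{\sigma_i(r)}$, and the first $i$ letters of $w(t)$ take $xh$ to $x_ih$. The induction step is clear if $z_i\in X_{p_i}$. If $z_i=y^*$, approximate $x_{i-1}$ by sums of products $x'x''$ with $x'\in X_{p_i}$, and apply Lemma~\ref{polar} to $y$, $x'$ and the vector $x''h$.

Now suppose that $i$ is the first index with $r\notin D_i$, so that $z_i=y^*$ with $y\in X_{p_i}$. Let $\zeta\in X_s$. If $rs\in D_i$, then $x\zeta=0$. If not, then $x_{i-1}\zeta$ has degree $\sigma_{i-1}(rs)\notin p_iP$. In both cases $y^*x_{i-1}\zeta=0$. Hence $y^*x_{i-1}=0$, and Lemma~\ref{polar} gives $t(y)^*x_{i-1}h=0$. Both sides of (\ref{words}) then vanish, and the claim is proved.

Let $\mathcal D$ be a finite set of right ideals. Let $V_{\mathcal D}$ be the set of unit vectors $xh$, where $h\in\K_0$ and $x$ decides every member of $\mathcal D$. For each nonzero $b\in B_+$, the set $V_{\mathcal D}$ meets $b\K$. Indeed, start with $x=b^2$. If $x\in X_r$ does not decide $D\in\mathcal D$, replace it by a nonzero product $x\zeta$ with $\zeta\in X_s$ and $rs\in D$. Ideals that were decided remain so, and after finitely many steps we choose $h$ with $xh\neq0$.

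For selfadjoint $b\in B$ with $b_+\neq0$, apply this to $(b-\|b_+\|+\eps)_+$. It follows that $\sup\{\langle bk,k\rangle:k\in V_{\mathcal D}\}\geq\|b_+\|$. By the Hahn-Banach theorem, every state $\varphi$ of $B$ is in the weak* closed convex hull of $0$ and the vector states from $V_{\mathcal D}$. Let $\mathcal D$ increase and pass to a cluster point. By (\ref{words}) we obtain a positive functional on $\ca(t)$ and a state $\psi_\varphi$ of $\T(X)$ that agree on corresponding words, with $\psi_\varphi|_B=\varphi$.

Since $pr\neq qr$ for $p\neq q$, each of our vector states annihilates $X_p^*X_q$, and so does $\psi_\varphi$. Hence the GNS space of $\psi_\varphi$ contains an invariant copy of $\F_\varphi$. The proof now ends as in Lemma~\ref{wander}. \bx

Minimal projections of the bidual will take the place of vertices. Let $Y_p$ be the weak* closure of $X_p$ in $\T(X)^{**}$, let $M=Y_1=B^{**}$, and let $\A=\sum_pY_p\subseteq\T_+(X)^{**}$. Elements of $Y_p$ are called \textit{homogeneous} of degree $p$. The relations (\ref{rel}) and $Y_pY_q\subseteq Y_{pq}$ hold for these spaces. Each $Y_p$ contains the partial isometries in the polar decompositions of its elements.

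A contractive homomorphism $\rho$ of $\T_+(X)$ extends by $\rho^{**}$ to a homomorphism $\A\to\fD^{**}$, again denoted by $\rho$. If the original is isometric on $m\times1$ columns, then so is the extension \cite[1.4.11 and \S2.5]{BL}. From now on, states are taken on $\fD^{**}$.

Let $\varphi$ be a pure state of $B$ and let $e\in M$ be its support, a minimal projection. The action on $\F_\varphi$ extends normally to $\T(X)^{**}$. For $a\in\A e$ put $\|a\|_2=\|a\Omega\|$. Vectors $y\Omega$ of different degrees are orthogonal, and $y^*y=\|y\|_2^2\,e$ for $y\in Y_pe$. Our task will be to prove that
\begin{equation}\label{C}
\Big\|\sum_i\rho(a_i)^*\rho(a_i)\Big\|\geq\sum_i\|a_i\|_2^2
\end{equation}
for finite families $(a_i)$ in $\A e$.

\begin{lem}\label{HB}
If $\rho$ is contractive and \textup{(\ref{C})} holds for all finite families in $\A e$, then $\rho$ has a wandering state over $\varphi$.
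\end{lem}

\Prf Let $x_1,\dots,x_N\in\A e$ be homogeneous, with the $x_j\Omega$ orthonormal. The matrices $[\omega(\rho(x_j)^*\rho(x_l))]$, where $\omega$ is a state, form a compact convex set. If the identity matrix is not in it, there is a hermitian matrix $\gamma$ with
\[
\max_\omega\sum_{j,l}\gamma_{jl}\,\omega(\rho(x_j)^*\rho(x_l))<\operatorname{tr}\gamma .
\]
Each $\rho(x_j)$ is a contraction, so this persists when we add a positive multiple of the identity to $\gamma$. We may thus write $\gamma_{jl}=\sum_i\bar\beta_{ij}\beta_{il}$, and then $a_i=\sum_l\beta_{il}x_l$ violates (\ref{C}).

By compactness there is a state with $\omega(\rho(a)^*\rho(b))=\langle b\Omega,a\Omega\rangle$ for all $a,b\in\A e$. In particular $\omega(\rho(e))=1$. Taking $a=xe$ and $b=ye$ shows that $\omega$ is wandering over $\varphi$. \bx

\begin{thm}\label{columns}
Let $X$ be a product system over a cancellative monoid. A homomorphism of $\T_+(X)$ that is isometric on columns of every length is dominating.
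\end{thm}

\Prf For every pure state $\varphi$, the left side of (\ref{C}) equals $\|\sum_ia_i^*a_i\|\geq\sum_i\|a_i\Omega\|^2$. Apply Lemmas \ref{HB} and \ref{wander2}. \bx

We turn to homomorphisms that are only isometric. The role of a graph with no sinks is played by a system satisfying the following condition.
\begin{quote}
(S) There is a projection $g\in M$ of central support $1$ such that every $gY_pg$ contains an element $S_p$ with $S_p^*S_p=g$.
\end{quote}

\begin{lem}\label{typeone}
Condition \textup{(S)} holds if $X$ is full and $B$ is of type \textup{I}. It also holds if $B$ is unital and every $X_p$ contains an element $x$ with $\langle x,x\rangle=1$.
\end{lem}

\Prf In the second case take $g=1$. In the first, $M$ is a type~I von Neumann algebra, so it has an abelian projection $g$ of central support $1$. Choose a maximal family of nonzero partial isometries $v_\alpha\in gY_pg$ with orthogonal initial projections. If $0\neq g'\leq g$ is a projection, then $Y_pg'\neq0$ by fullness, and so $gY_pg'\neq0$ because $g$ has central support $1$. Hence $\sum_\alpha v_\alpha^*v_\alpha=g$. As $gMg$ is commutative,
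\[
v_\alpha^*v_\beta=(v_\alpha^*v_\alpha)(v_\alpha^*v_\beta)(v_\beta^*v_\beta)=0\qquad(\alpha\neq\beta).
\]
Take $S_p=\sum_\alpha v_\alpha$. \bx

The spaces $E_p=eY_pe$ play the role of the loops at a vertex. Let $\Gamma$ be the monoid of all homogeneous $x\in e\A e$ with $x^*x=e$, so that $e\A e=\spn\Gamma$. The next lemma handles the one situation that Lemmas \ref{eigen} and \ref{escape} will not reach.

\begin{lem}\label{ore}
Let $\rho$ be isometric. Suppose that $\dim E_p\leq1$ for all $p$, and that $x\Gamma\cap y\Gamma\neq\emptyset$ for all $x,y\in\Gamma$. Then \textup{(\ref{C})} holds for all finite families in $e\A e$.
\end{lem}

\Prf The monoid $\Gamma$ is cancellative, because $P$ is and $\dim E_p\leq1$. By Ore's theorem \cite[\S1.10]{CP} it embeds in a group $\G=\Gamma\Gamma^{-1}$, and each finite subset of $\G$ lies in some $\Gamma t^{-1}$. The subgroup $\bbT e\cong\bbT$ is central. Define $\tau(\theta e)=\theta$, and $\tau=0$ off $\bbT e$. This is a trace on the discrete group $\G$. Its GNS representation $u$ generates a von Neumann algebra $N$ with faithful normal trace $\tau$, acting on $L^2(N)$, and $u_{\theta x}=\theta u_x$.

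Extend $u$ linearly to $e\A e$. Since $\tau(u_y^*u_x)=\langle x\Omega,y\Omega\rangle$ for $x,y\in\Gamma$, we have $\|u(a)\|_2=\|a\|_2$. So for $a,b\in e\A e$ and $t\in\Gamma$,
\[
\|u(a)u(b)u_t^*\|_2=\|ab\Omega\|\leq\|a\|\,\|u(b)u_t^*\|_2 .
\]
The vectors $u(b)u_t^*$ are dense in $L^2(N)$, and therefore $\|u(a)\|\leq\|a\|$.

Let $\Sigma$ be the compact convex set of states with $\omega(\rho(s)\rho(s)^*)=1$ for all $s\in\Gamma$. We claim that
\begin{equation}\label{row}
\max_{\omega\in\Sigma}\omega(\rho(a)\rho(a)^*)\geq\|u(a)\|^2\qquad(0\neq a\in e\A e).
\end{equation}
Direct $\Gamma$ by letting $t\leq tt'$. For each $t$ choose a state $\omega_t$ with $\omega_t(\rho(at)\rho(at)^*)=\|at\|^2$. Then
\[
\omega_t(\rho(a)\rho(a)^*)\geq\|at\|^2\geq\|u(at)\|^2=\|u(a)\|^2>0 .
\]
Given $s\in\Gamma$, for all large $t$ we can write $at=sb$ with $b\in e\A e$. Then $\|b\|=\|at\|$, so $\rho(at)\rho(at)^*\leq\|at\|^2\rho(s)\rho(s)^*$, and hence $\omega_t(\rho(s)\rho(s)^*)=1$. A cluster point of $(\omega_t)$ proves (\ref{row}).

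Let $\omega\in\Sigma$, let $\xi$ be its GNS vector, and write $T_x$ for the image of $\rho(x)$ in its GNS representation. Each $T_y^*\xi$ is a unit vector, and $T_t^*T_y^*=T_{yt}^*$. Since $T_t$ is a contraction,
\begin{equation}\label{coiso}
T_tT_t^*T_y^*\xi=T_y^*\xi\qquad(t,y\in\Gamma).
\end{equation}
Thus $\omega(\rho(xt)\rho(yt)^*)=\omega(\rho(x)\rho(y)^*)$. It follows that
\[
\psi_\omega(xy^{-1})=\omega(\rho(x)\rho(y)^*)
\]
is a well defined positive definite function on $\G$. These functions form a convex set that is compact for pointwise convergence.

This set contains the function $\gamma\mapsto\langle u_\gamma\zeta,\zeta\rangle$ for every unit vector $\zeta\in L^2(N)$. Otherwise some selfadjoint $h\in\bbC[\G]$ satisfies $\max_\omega\psi_\omega(h)<\langle u(h)\zeta,\zeta\rangle$. After adding a large constant we have $h=bb^*$ with $b\in\ell^1(\G)$. Approximate $b$ by a finitely supported function and translate it on the right into $\Gamma$. This gives $a\in e\A e$ with $\max_\omega\omega(\rho(a)\rho(a)^*)<\|u(a)\|^2$, contrary to (\ref{row}).

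Now let $a_1,\dots,a_m$ lie in the span of a finite set $F\subseteq\Gamma$, and let $0<\eps<1$. For $x\in F$ choose a proper closed arc whose spectral projection $q_x$ for $u_x$ has trace greater than $1-\eps/|F|$. Then $q=\bigwedge_xq_x$ has $\tau(q)>1-\eps$. Put $\zeta=\tau(q)^{-1/2}q$, and let $\K$ be the closed span of $\{u_y^*\zeta:y\in\Gamma\}$. By Runge's theorem, $z$ is a uniform limit of polynomials in $\bar z$ on any proper closed arc. Hence $u_x\zeta\in\K$ for $x\in F$.

Choose $\omega\in\Sigma$ with $\psi_\omega(\gamma)=\langle u_\gamma\zeta,\zeta\rangle$. Then $Ju_y^*\zeta=T_y^*\xi$ defines an isometry on $\K$, with $Ju_x^*=T_x^*J$ and $J\zeta=\xi$. By (\ref{coiso}),
\[
Ju_x\zeta=T_xT_x^*Ju_x\zeta=T_x\xi\qquad(x\in F).
\]
Therefore $\sum_i\omega(\rho(a_i)^*\rho(a_i))=\sum_i\|u(a_i)\zeta\|_2^2$. As $\eps\to0$ we have $\zeta\to1$ in $L^2(N)$, and (\ref{C}) follows. \bx

\begin{thm}\label{main}
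Let $X$ be a product system over a cancellative monoid that satisfies \textup{(S)}; for instance, let $X$ be full with type \textup{I} coefficients. Then for every isometric homomorphism $\rho$ of $\T_+(X)$ there is a $*$-epimorphism
\[
\ca(\rho)\longrightarrow\cenv(\T_+(X)),\qquad\rho(a)\longmapsto a .
\]
\end{thm}

\Prf Every minimal projection of $M$ is equivalent to one below $g$. So the pure states with support $e\leq g$ form a separating family, and by Lemmas \ref{HB} and \ref{wander2} it suffices to prove (\ref{C}) for such an $e$.

We shall use the following reduction. Let $(v_\alpha)$ be homogeneous partial isometries whose initial projections are orthogonal and have a sum that fixes each $a_i$. Then $\rho(v_\alpha)^*\rho(v_\alpha)\leq\rho(v_\alpha^*v_\alpha)$, so all finite sums of these operators are at most $1$. Also $\sum_\alpha\|v_\alpha a_i\|_2^2=\|a_i\|_2^2$. Hence (\ref{C}) holds for $(a_i)$ if it holds for all finite subfamilies of $(v_\alpha a_i)$. As $g$ has central support $1$, there are partial isometries $v_\alpha\in gM$ with $\sum_\alpha v_\alpha^*v_\alpha=1$. We may therefore assume that $a_i\in g\A e$.

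Note also that (\ref{C}) follows whenever Lemma~\ref{eigen} applies to the $a_i$, because $\|\rho(h)\|=\|h\|$. If $pP\cap qP=\emptyset$ for some $p,q$, then by (\ref{rel}) that lemma applies with $S=S_p$, $b=S_q$ and the projection $g$. So we assume from now on that any two principal right ideals of $P$ meet. Then so do any finitely many.

Let $f$ be the largest projection in $gMg$ with $eY_tf=0$ for all $t\in P$. It corresponds to the vertices from which there is no return. Clearly $fe=0$. By polar decomposition and maximality, there are partial isometries $v_\alpha\in eY_{t_\alpha}$ with $\sum_\alpha v_\alpha^*v_\alpha=g-f$. Moreover
\begin{equation}\label{far}
y^*S_rf=0\qquad\text{if $y\in Y_pe$ and $r\in pP$,}
\end{equation}
since $y^*S_r\in eY_t$ for $r=pt$. Finally, $eY_tS_rf=0$ for all $t$, and so $S_rf=fS_rf$.

\textit{Case 1: $fY_pe\neq0$ for some $p$.} Choose $x_0\in fY_pe$ with $x_0^*x_0=e$. Applying the reduction to the family consisting of $f$ and the $x_0v_\alpha$, we may assume that $a_i\in f\A e$. By (\ref{far}), every homogeneous $x\in f\A e$ with $x^*x=e$ escapes.

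Choose $r_1,\dots,r_m$ successively so that $r_i\in pP$ for every degree $p$ occurring in $b_l=S_{r_l}a_l$ with $l<i$. Then $b_i\in f\A e$. By (\ref{far}), $x^*y=0$ whenever $x$ and $y$ are homogeneous components of $b_l$ and $b_i$ with $l<i$. Put $h=\sum_ib_i$, so that $\|h\|_2^2=\sum_i\|a_i\|_2^2$. We may assume that $h\neq0$. Let $\omega$ be the state given by Lemma~\ref{escape} for $h$, with $n=1$. By (\ref{perp}), $\omega(\rho(b_l)^*\rho(b_i))=0$ for $l\neq i$. Therefore
\[
\sum_i\|a_i\|_2^2\leq\|h\|^2=\sum_i\omega(\rho(b_i)^*\rho(b_i))\leq\sum_i\omega(\rho(a_i)^*\rho(a_i)).
\]

\textit{Case 2: $fY_pe=0$ for all $p$.} Applying the reduction to the $v_\alpha$, we may assume that $a_i\in e\A e$. If some $r\in P$ has $E_{r^j}=0$ for all $j\geq1$, then Lemma~\ref{eigen} applies with $S=S_r$ and $b=e$. If $x^*y=0$ for some $x,y\in\Gamma$, then it applies with $S=x$ and $b=y$.

Suppose that neither of these happens. Then $\dim E_p\leq1$ for all $p$. Let $x,y\in\Gamma$ have degrees $p,q$, and choose $r\in pP\cap qP$. Replacing $r$ by a power, we may assume that $E_r$ contains some $w\in\Gamma$. Write $r=ps$. Then $x^*w$ is a nonzero element of $E_s$, so $x(x^*w)$ is a nonzero multiple of $w$. Thus $w\in x\Gamma$, and in the same way $w\in y\Gamma$. Lemma~\ref{ore} completes the proof. \bx

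When $P$ embeds in a group, the envelope in Theorems \ref{columns} and \ref{main} is the reduced covariance algebra of $X$ \cite[Theorem 5.1]{Seh2}. Taking $X_p=\bbC$ for all $p$ gives the first of the following consequences. The second holds because dominating homomorphisms have completely contractive inverses.

\begin{cor}
Let $P$ be any cancellative monoid. Every isometric representation of the closed algebra generated by the left translations on $\ell^2(P)$ is dominating.
\end{cor}

\begin{cor}
If $X$ and $X'$ satisfy \textup{(S)}, then every isometric isomorphism $\T_+(X)\to\T_+(X')$ is completely isometric, and so extends to a $*$-isomorphism of the $\ca$-envelopes.
\end{cor}

A graph has no sinks exactly when its correspondence is full. One might therefore expect Theorem~\ref{main} to hold for all full systems. This is false, even for a single correspondence.

\begin{eg}\label{twoone}
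Let $N$ be a $\mathrm{II}_1$ factor, with projections $1=q_0\geq q_1\geq\cdots$ such that $q_j$ has trace $2^{-j}$. Put $\H=L^2(N)\otimes\ell^2$ and form the direct sums
\[
B=\bbC\oplus\bigoplus_{j\geq0}q_jNq_j,\qquad Z=\H\oplus\bigoplus_{j\geq0}q_{j+1}Nq_j .
\]
Here $\H$ has its scalar inner product and the left action of $q_0Nq_0$. The module $q_{j+1}Nq_j$ has inner product in $q_jNq_j$ and the left action of $q_{j+1}Nq_{j+1}$. Since these corners are simple, the tensor powers of $Z$ form a full product system $X$ over $\bbZ_+$.

The Fock space over the character of the first summand is $\F=\bbC\oplus\bigoplus_jq_j\H$. The algebra $B$ acts faithfully on $\F$, and the Fock space induced from $q_j\H$ is the invariant subspace $\bigoplus_{i\geq j}q_i\H$. So $\T_+(X)$ acts completely isometrically on $\F$.

Given $\eta^1,\dots,\eta^n\in\F$, with components $\eta^l_i\in q_i\H$, let $\H_j$ be the closed span of the sets $N\eta_i^l$ with $l\leq n$ and $i\geq j$. The subspace $\bbC\oplus\bigoplus_jq_j\H_j$ contains the $\eta^l$ and is invariant for $\T_+(X)^*$. As in Theorem~\ref{graph}, the direct sum $\rho$ of the compressions to all such subspaces is a completely contractive $n$-isometric homomorphism. But for the vectors $x_k=1\otimes\delta_k\in\H\subseteq Z$,
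\[
\sum_k\|P_{\H_0}x_k\|^2=\dim_N\H_0\leq n\sum_{i\geq0}2^{-i}=2n .
\]
So the column $(\rho(x_k))_{k\leq2n+1}$ has norm at most $\sqrt{2n}$, whereas $(x_k)_{k\leq2n+1}$ has norm $\sqrt{2n+1}$. Thus for every $n$, the algebra $\T_+(X)$ has an $n$-isometric representation that is not dominating.
\end{eg}

\section{Higher rank graphs}

Let $(\Lambda,d)$ be a $k$-graph in the sense of Kumjian and Pask \cite{KP}, and let $\T_+(\Lambda)$ be the closed algebra generated by the left creation operators on $\ell^2(\Lambda)$. We say that $\Lambda$ has \textit{no sinks} if a path of every degree starts at every vertex.

\begin{thm}
Let $\Lambda$ be any $k$-graph and let $\rho$ be a homomorphism of $\T_+(\Lambda)$. Suppose either that $\rho$ is isometric on columns of every length, or that $\Lambda$ has no sinks and $\rho$ is isometric. Then $\rho$ is dominating. In particular, if $\Lambda$ is row-finite with no sources, or more generally finitely aligned, there is a $*$-epimorphism $\ca(\rho)\to\ca(\Lambda)$ that takes generators to generators.
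\end{thm}

\Prf The paths of degree $m$ span a correspondence $X_m$ over $c_0(\Lambda^0)$, and these form a product system $X$ over $\bbZ_+^k$ \cite{RS}. The direct sum of the Fock spaces over the vertices is $\ell^2(\Lambda)$, so $\T_+(X)=\T_+(\Lambda)$. The coefficient algebra is commutative, and $X$ is full exactly when $\Lambda$ has no sinks. Theorems \ref{columns} and \ref{main} therefore apply. The envelope is $\ca(\Lambda)$ by \cite[Theorem 3.6]{KK1} in the row-finite case with no sources, and by \cite{DK} in the finitely aligned case. \bx

\begin{rem}
It is not enough that some edge starts at every vertex. Let $\nu(G)\geq2$, and let $\Lambda$ be the product of $G$ with a single loop. Then $\T_+(\Lambda)$ is the spatial tensor product of $\T_+(G)$ with the disc algebra. Evaluate at each point of $\bbT$ and apply the representation constructed in Theorem~\ref{graph} for $n=1$. The direct sum of these maps is isometric and not dominating. For $k$-graphs that do have sinks, with $k\geq2$, we have not determined the least matrix level that suffices.
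\end{rem}

\end{document}
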